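\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathscr{B}_h}
\newcommand{\A}{\mathscr{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}_h}
\newcommand{\cW}{\mathcal{W}_h}
\newcommand{\lA}{\lambda_{\mathrm{Ai}}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
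\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Bloch-Torrey eigenfunctions on smooth domains]{Sharp localization of the eigenfunctions of the Bloch-Torrey operator on smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $-h^2\Delta+iV$ on a smooth domain of $\R^d$, with Dirichlet or Neumann conditions, as $h\to0$. When $V\geq0$ has a non-degenerate minimum $0$ on the boundary, we show that the low-energy eigenfunctions decay like $e^{-\phi/h}$, where $\sqrt2\,\phi$ is the Agmon distance to the minimum, up to two lower-order factors, neither of which can be removed. This answers a question of Averseng, Frantz, H\'erau and Raymond, who proved tangential decay for a half-plane model with a loss in the leading exponent. We also prove localization at the scales $h^{1/2}$ (tangential) and $h^{2/3}$ (normal) near boundary critical points of any signature, show that the eigenfunctions are close to the Airy-Hermite quasimodes, and obtain two terms of the left margin of the spectrum. The main tool is a scalar product adapted to the complex Airy operator.
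\end{abstract}

\maketitle

\section{Motivations and questions}

\subsection{Main motivation}
Let $\Omega\subset\R^d$, $d=n+1\geq2$, be a connected open set with smooth boundary, and let $V\in C^\infty(\overline\Omega;\R)$. This paper deals with
\[\B:=-h^2\Delta+iV\quad\text{in }L^2(\Omega),\]
with either the Dirichlet or the Neumann condition. The choice $V=x_1$ gives the \emph{Bloch-Torrey operator}. In \cite{AFHR}, Averseng, Frantz, H\'erau and Raymond observe numerically that its first eigenfunction concentrates at the boundary point where $V$ is minimal. They raise the following problem, and solve it for a flat model.
\begin{center}
{\bf Q1:} \emph{At which scales, and at which rate, do the low-energy eigenfunctions decay?}
\end{center}
The eigenvalues of smallest real part may also come from other boundary points where $\nabla V$ is normal, such as a point on an obstacle or a saddle point of $V|_{\partial\Omega}$. Near such a point $p$, the function $V-V(p)$ changes sign and there is no Agmon distance.
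\begin{center}
{\bf Q2:} \emph{Do the same scales appear at these points, and what is the shape of the eigenfunctions?}
\end{center}
We answer both questions under non-degeneracy assumptions.

\subsection{Physical background}
The operator $-\Delta+ih^{-2}x_1$ governs the transverse magnetization of diffusing spins in a magnetic field of gradient $h^{-2}$ \cite{Torrey}. For strong gradients, the long-time signal is carried by the eigenfunctions whose eigenvalues have the smallest real parts. The relevant samples are three-dimensional, have reflecting walls and need not be convex; see \cite{GH} and its references. This explains the generality adopted here.

\subsection{Known results}
After the works of Almog \cite{Almog}, Henry \cite{Henry} and Almog and Henry \cite{AH}, the limit of $h^{-2/3}\inf\Re\sigma(\B)$ was computed by Almog, Grebenkov and Helffer \cite{AGH}, under Assumption \ref{ass:crit} below with $I=\R$. The upper bounds in \cite{AH,AGH} are obtained by exhibiting one eigenvalue. In two dimensions, Grebenkov and Helffer \cite{GH} constructed quasimodes living at the scales $h^{1/2}$ and $h^{2/3}$. As noted in \cite[\S1.3]{AFHR}, it remained open whether they approximate eigenfunctions.

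For $d=2$, $V=x_1$ and the Dirichlet condition, H\'erau, Krej\v{c}i\v{r}\'{\i}k and Raymond \cite{HKR} found, modulo $o(h)$, all the eigenvalues in disks of radius $Rh$ attached to the global extrema of $x_1$. They use analytic dilations and leave the localization of the eigenfunctions open. Arnaiz, Bony and Michel \cite{ABM} recently described the eigenvalues generated by interior critical points of $V$.

The closest result is the main theorem of \cite{AFHR}. It concerns the Dirichlet problem on $\R_s\times(0,\infty)_t$ with $V=V_0(s)+\alpha(s)t$, where $V_0\geq0$ has a non-degenerate zero at $0$, $\inf\alpha>0$ and $\alpha'(0)=0$. For each fixed $\mu\in(0,1)$, it bounds the low-energy eigenfunctions in $L^2$ with the weight
\begin{equation}\label{eq:old}
\exp\Big(\frac{1-\mu}{\sqrt2\,h}\Big|\int_0^s\sqrt{V_0}\Big|\Big).
\end{equation}
The proof uses operator-valued pseudodifferential calculus.

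\subsection{Model operators}\label{sec:models}
Near $p\in\partial\Omega$ we use coordinates $(s,t)$, where $s\in\R^n$ are geodesic normal coordinates on $\partial\Omega$ centered at $p$ and $t=\dist(x,\partial\Omega)$. Then
\begin{equation}\label{eq:coord}
\B=-h^2\partial_t^2-h^2\dv_s(g\nabla_s)+h^2b\cdot\nabla_{s,t}+iV,
\end{equation}
where $b$ and the real symmetric matrix $g$ are smooth, and $g(0,0)=\Id$. We set $g_0(s):=g(s,0)$, and we denote by $\alpha:=\partial_tV|_{\partial\Omega}$ the inward normal derivative of $V$.

The normal model is $\A:=-\partial_y^2+iy$, acting on the functions $f\in H^2(\R_+)$ with $yf\in L^2$ that satisfy the boundary condition. Let $-a_1>-a_2>\dots$ be the zeros of $\Ai$ (Dirichlet case) or of $\Ai'$ (Neumann case). We use the following facts, see \cite{Almog,GHH,SS} and \cite[\S2]{AGH}. The operator $\A$ is maximal accretive with compact resolvent. Its eigenvalues $a_ke^{i\pi/3}$ are algebraically simple. Its eigenfunctions $e_k$, which are multiples of $\Ai(e^{i\pi/6}y-a_k)$, decay faster than any exponential and can be normalized by $\int_0^\infty e_je_k\,dy=\delta_{jk}$. Finally,
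\begin{equation}\label{eq:complete}
\text{the functions $e_k$ span a dense subspace of $L^2(\R_+)$.}
\end{equation}
For $\beta>0$ let
\[e^h_\beta(t):=\beta^{1/6}h^{-1/3}e_1(\beta^{1/3}h^{-2/3}t),\qquad e^h_{-\beta}:=\overline{e^h_\beta},\qquad \lA(\pm\beta):=a_1\beta^{2/3}e^{\pm i\pi/3}.\]
Then $(-h^2\partial_t^2+i\beta t)e^h_\beta=\lA(\beta)h^{2/3}e^h_\beta$ for all $\beta\neq0$.

Let $p$ be a non-degenerate critical point of $V|_{\partial\Omega}$ with $\alpha(p)\neq0$. We choose the axes so that $V(s,0)=V(p)+\sum_j\kappa_j(p)s_j^2+O(|s|^3)$, and we define
\[\lambda_p(h):=iV(p)+\lA(\alpha(p))h^{2/3},\qquad H_p:=-\Delta_\sigma+i\sum_{j=1}^n\kappa_j(p)\sigma_j^2\quad\text{in }L^2(\R^n).\]
The tangential model $H_p$ has the eigenvalues $\sum_j(2k_j+1)\sqrt{i\kappa_j(p)}$, with integers $k_j\geq0$ and square roots of positive real part (Lemma \ref{lem:H}).

\section{About the main results and their proofs}

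\subsection{Statement of the main results}
We begin with {\bf Q1}. Here $\Omega$ may be unbounded, and $\B$ is defined by its form on $\{u\in H^1_0(\Omega):\sqrt Vu\in L^2\}$, with $H^1$ instead of $H^1_0$ in the Neumann case.

\begin{assumption}[Boundary minimum]\label{ass:min}
There is $p\in\partial\Omega$ such that
\begin{enumerate}[(i)]
\item $V(p)=0$, and $\inf\{V(x):|x-p|\geq r\}>0$ for every $r>0$;
\item $\alpha(p)>0$, and the Hessian of $V|_{\partial\Omega}$ at $p$ is positive definite.
\end{enumerate}
\end{assumption}

Taking the infimum over the Lipschitz paths from $p$ to $x$ in $\overline\Omega$, we set
\[\phi(x):=\frac1{\sqrt2}\inf_\gamma\int\sqrt{V(\gamma)}\,|\dot\gamma|\,d\tau,\qquad \ell:=\min(1,\sqrt V)+\phi.\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:min} hold and let $R>0$. There exist $K,C,h_0>0$ with the following property. If $h\in(0,h_0)$ and $\psi$ is an eigenfunction of $\B$ whose eigenvalue satisfies $|\lambda|\leq|\lambda_p(h)|+Rh$, then $|\lambda-\lambda_p(h)|\leq Ch$ and
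\begin{equation}\label{eq:main}
\Big\|\Big(1+\frac\phi h\Big)^{-K}\exp\Big(\frac\phi h-\frac{K\ell}{h^{1/3}}\Big)\psi\Big\|\leq C\|\psi\|.
\end{equation}
\end{theorem}

\begin{remark}~
\begin{enumerate}[(i)]
\item Near $p$ we have $\phi\asymp|s|^2+t^{3/2}$ (Lemma \ref{lem:geom}). Hence $\ell\leq C\phi^{1/3}+\phi$ on $\Omega$, that is, $h^{-1/3}\ell\leq C(\phi/h)^{1/3}+h^{2/3}\phi/h$. For every $\mu\in(0,1)$ and small $h$, \eqref{eq:main} therefore gives
\begin{equation}\label{eq:mu}
\|e^{(1-\mu)\phi/h}\psi\|\leq C_\mu\|\psi\|.
\end{equation}
This is localization at the scales $|s|\lesssim h^{1/2}$ and $t\lesssim h^{2/3}$.
\item The model of \cite{AFHR} satisfies Assumption \ref{ass:min}, and $\sqrt2\,\phi(s,t)\geq|\int_0^s\sqrt{V_0}|$ there. So \eqref{eq:mu} contains the estimate with the weight \eqref{eq:old}, without the hypothesis $\alpha'(0)=0$. Even for that model \eqref{eq:main} is stronger: on bounded sets, it replaces the loss $e^{O(\mu/h)}$ by $e^{O(h^{-1/3})}$.
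\item Both correcting factors in \eqref{eq:main} are necessary, for every bounded domain and every family of low-energy eigenfunctions (Section \ref{sec:sharp}). We do not determine the best $K$.
\end{enumerate}
\end{remark}

We turn to {\bf Q2}. No sign condition on $V$ is imposed.

\begin{assumption}[Boundary critical points]\label{ass:crit}
The set $\Omega$ is bounded, and $I\subset\R$ is a closed interval, possibly $\R$, such that
\begin{enumerate}[(i)]
\item $\nabla V\neq0$ on $V^{-1}(I)$, and $V|_{\partial\Omega}$ has a critical point in $V^{-1}(I)$;
\item if $\alpha_*$ is the minimum of $|\alpha|$ over these critical points and $\cC$ is the set of those where it is attained, then the points of $\cC$ are non-degenerate and $V(\cC)$ lies in the interior of $I$.
\end{enumerate}
\end{assumption}

For $V=x_1$ and $I=\R$, this means that the Gauss curvature is non-zero wherever the normal is parallel to the $x_1$-axis. If $\Omega$ is bounded, Assumption \ref{ass:min} implies Assumption \ref{ass:crit} with a small interval $I$ around $0$ and $\cC=\{p\}$.

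The set $\cC$ is finite. A \emph{cluster} is a maximal subset $\cS\subset\cC$ on which $V$ and $\alpha$ are constant, and $\lambda_\cS(h)$ denotes the common value of $\lambda_p(h)$ for $p\in\cS$. Given $R>0$, let
\[\Lambda:=\tfrac12a_1\alpha_*^{2/3},\qquad \cW:=\{\lambda\in\C:\ 0\leq\Re\lambda\leq\Lambda h^{2/3}+Rh,\ \Im\lambda\in I\}.\]

\begin{theorem}\label{thm:crit}
Let Assumption \ref{ass:crit} hold and let $R>0$. There exist $\varepsilon,C,h_0>0$ with the following property. If $h\in(0,h_0)$ and $\psi$ is an eigenfunction of $\B$ with eigenvalue $\lambda\in\cW$, then there is a cluster $\cS$ such that $|\lambda-\lambda_\cS(h)|\leq Ch$ and
\[\Big\|\exp\Big(\varepsilon\Big(\frac{\dist(x,\cS)}{h^{1/2}}\Big)^{4/3}+\varepsilon\,\frac{\dist(x,\partial\Omega)}{h^{2/3}}\Big)\psi\Big\|\leq C\|\psi\|.\]
\end{theorem}

For a cluster $\cS$, let $H_\cS:=\bigoplus_{p\in\cS}H_p$. Let $\chi$ be the cutoff of \S\ref{sec:notation}, with $\delta$ small and fixed. For $f=(f_p)_{p\in\cS}\in L^2(\R^n)^\cS$, define
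\[(J_hf)(s,t):=\chi(s,t)\,h^{-n/4}f_p(h^{-1/2}s)\,e^h_{\alpha(p)}(t)\quad\text{near }p\in\cS,\]
and $J_hf:=0$ elsewhere.

\begin{theorem}\label{thm:shape}
Let Assumption \ref{ass:crit} hold. Let $\cS$ be a cluster, let $z_0\in\C$, and let $r>0$ satisfy $\overline{D(z_0,r)}\cap\sigma(H_\cS)\subset\{z_0\}$. The following holds as $h\to0$.
\begin{enumerate}[\rm(i)]
\item The disk $D(\lambda_\cS(h)+hz_0,rh)$ contains exactly $\dim\ker(H_\cS-z_0)$ eigenvalues of $\B$, counted with algebraic multiplicity. They are of the form $\lambda_\cS(h)+hz_0+o(h)$.
\item The corresponding normalized eigenfunctions are at distance $o(1)$ from $J_h\ker(H_\cS-z_0)$.
\item Suppose that $z_0$ is a simple eigenvalue, and let $\lambda(h)$ be the eigenvalue in {\rm(i)}. For all $\tilde\lambda\in D(\lambda_\cS(h)+hz_0,rh/2)$ and all normalized $\tilde\psi\in\mathrm{Dom}(\B)$,
\[|\tilde\lambda-\lambda(h)|+h\dist\big(\tilde\psi,\ker(\B-\lambda(h))\big)\leq C\|(\B-\tilde\lambda)\tilde\psi\|.\]
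\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:margin}
Under Assumption \ref{ass:crit} with $I=\R$,
\[\inf\Re\sigma(\B)=\Lambda h^{2/3}+h\min_{p\in\cC}\sum_{j=1}^n\sqrt{|\kappa_j(p)|/2}+o(h).\]
\end{corollary}

\begin{remark}~
\begin{enumerate}[(i)]
\item Theorem \ref{thm:shape} (i) was known in the setting of \cite{HKR}, and the first term in Corollary \ref{cor:margin} is due to \cite{AGH}. By (iii), a quasimode with error $o(h)$ attached to a simple eigenvalue of $H_\cS$ is close to a true eigenfunction.
\item The two scales in Theorem \ref{thm:crit} are optimal, by Theorem \ref{thm:shape} (ii). We make no such claim for the power $4/3$, which Theorem \ref{thm:main} improves to $2$ at a global minimum.
\end{enumerate}
\end{remark}

\subsection{Sketch of the proofs}
As shown in the last appendix of \cite{AFHR}, the first eigenvalue of the Dirichlet operator $\A$ is interior to its numerical range. The quadratic form therefore loses $O(h^{2/3})$, where only $O(h)$ is affordable. However, the numerical range depends on the scalar product. Following the classical idea of a Lyapunov functional, we use \eqref{eq:complete} to construct a positive operator $G$ such that $e^{-i\pi/4}(\A-a_1e^{i\pi/3})$ is accretive for $\langle\cdot,G\,\cdot\rangle$. Since $G-\Id$ has finite rank, the curvature terms are harmless, and an energy estimate gives the tangential decay. To reach the full weight $\phi$, we then interpolate between $\phi$ and the Agmon distance of the boundary, which is a strict subsolution of the eikonal equation for $t>0$. The rotation by $e^{-i\pi/4}$ and the condition $2|\nabla\Phi|^2\leq V$ come from \cite{AFHR1D,AFHR}. Logarithmic corrections of Agmon weights go back to Helffer and Sj\"ostrand \cite{HS}.

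For Theorems \ref{thm:crit} and \ref{thm:shape}, we isolate the first Airy mode, as in \cite{AFHR}. The remainder is controlled by freezing coefficients, as in \cite{Almog,Henry}, and by tensor products of semigroups, as in \cite{AGH}. The first mode almost solves a scalar equation on $\partial\Omega$. For this equation we prove a weighted subelliptic estimate by a multiplier argument, in the spirit of the resolvent bounds of \cite{CZG,ABM}.

\subsection{Organization of the paper}
Section \ref{sec:red} derives Theorem \ref{thm:main} from an elliptic estimate, which is proved in Section \ref{sec:G}. Section \ref{sec:crit} derives Theorems \ref{thm:crit} and \ref{thm:shape} from two further estimates, which are proved in Section \ref{sec:two}. Sharpness is the subject of Section \ref{sec:sharp}. Standard facts are collected in Appendix \ref{app}.

\subsection{Notation}\label{sec:notation}
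Norms are $L^2$ norms or the associated operator norms, and $\langle\cdot,\cdot\rangle$ is linear in its first argument. The positive constants $c,C$ do not depend on $h$, on $\lambda$ or on the functions being estimated. We write $r_\pm=\max(\pm r,0)$. In the coordinates centered at $p$, let $U_\delta=U_\delta(p):=\{|s|<\delta,\ 0\leq t<\delta\}$. We fix a smooth $\chi_0:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and supported in $[0,2)$, and we put $\chi(s,t):=\chi_0(|s|/\delta)\chi_0(t/\delta)$. Multiplication by $\chi$ preserves both boundary conditions. In a chart we use the measure $ds\,dt$, which is equivalent to $dx$.

\section{Reduction to an elliptic estimate}\label{sec:red}
In this section and the next, Assumption \ref{ass:min} holds and $\alpha$ stands for $\alpha(p)$.

\subsection{Elliptic estimate for tangential weights}

\begin{proposition}[Main elliptic estimate]\label{prop:ellip}
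Let $\theta\in(0,\pi/2)$. There exist $\delta_0,C,h_0>0$ such that the following holds for $h\in(0,h_0)$ and $\lambda\in\C$. Let $\Phi(s)$ be a real Lipschitz function on $\{|s|<\delta_0\}$ with
\[W_\Phi:=V(s,0)-2g_0\nabla\Phi\cdot\nabla\Phi\geq0\quad\text{a.e.},\]
and suppose that $\theta=\pi/4$ or $\Phi=0$. Set $\nu:=\Re[e^{-i\theta}(\lambda-\lambda_p(h))]$. Then, for every $v\in C_c^\infty(U_{\delta_0})$ satisfying the boundary condition, the function $u:=e^{(1+i)\Phi/h}v$ obeys
\[\int(W_\Phi+\nu_-)|u|^2\leq C\int(h+h^{2/3}|s|+\nu_+)|u|^2+C\|e^{\Phi/h}(\B-\lambda)v\|\,\|u\|.\]
\end{proposition}

\subsection{Two lemmas on the weights}
The ordinary quadratic form suffices wherever the weight leaves a margin of order $h^{2/3}$.

\begin{lemma}\label{lem:agmon}
Let $\B\psi=\lambda\psi$ with $\sqrt2|\lambda|\leq C_0h^{2/3}$. Let $\Phi\geq0$ be locally Lipschitz on $\overline\Omega$, and either constant outside a bounded set or tending to $+\infty$ at infinity. Suppose that, for some measurable set $Z$,
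\[V-2|\nabla\Phi|^2\geq2C_0h^{2/3}\,\mathbf 1_{\Omega\setminus Z}\quad\text{a.e.}\]
Then $\|e^{\Phi/h}\psi\|^2\leq2\|\mathbf 1_Ze^{\Phi/h}\psi\|^2$. In the first case we also have $\|h\nabla(e^{(1+i)\Phi/h}\psi)\|^2\leq C_0h^{2/3}\|e^{\Phi/h}\psi\|^2$.
\end{lemma}

\begin{proof}
The second case follows from the first, applied to $\min(\Phi,k)$, by letting $k\to\infty$. In the first case, set $u=e^{(1+i)\Phi/h}\psi$, $X=h\nabla u$ and $Y=u\nabla\Phi$. Testing the equation against $e^{2\Phi/h}\psi=e^{(1-i)\Phi/h}u$ gives
\[\langle X-(1+i)Y,X+(1-i)Y\rangle+i\langle Vu,u\rangle=\lambda\|u\|^2.\]
The first term equals $\|X\|^2+2i(1+i)\Im\langle X,Y\rangle-2i\|Y\|^2$. Multiplying by $1-i$ and taking real parts, we get
\[\|X\|^2+\int(V-2|\nabla\Phi|^2)|u|^2\leq C_0h^{2/3}\|u\|^2,\]
and both claims follow.
\end{proof}

The function $\phi$ is locally Lipschitz and $2|\nabla\phi|^2\leq V$ a.e. It has a positive lower bound outside each neighborhood of $p$, and it tends to $+\infty$ at infinity.

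Near a non-degenerate zero minimum of a smooth potential on a Riemannian manifold, the eikonal equation has a smooth non-negative solution vanishing at the minimum (\cite{HS}, see also \cite[Chapter 3]{DS}). On $\partial\Omega$, this provides a smooth function $\phi_b(s)$, defined near $0$, with
\begin{equation}\label{eq:eik}
2g_0\nabla\phi_b\cdot\nabla\phi_b=V(s,0),\qquad \phi_b(s)=\frac1{2\sqrt2}\sum_j\sqrt{\kappa_j}\,s_j^2+O(|s|^3).
\end{equation}
We regard $\phi_b$ as a function of $(s,t)$ independent of $t$.

\begin{lemma}\label{lem:geom}
Let $\eta\in(0,1)$. For $\delta$ small enough, we have in $U_\delta$
\[V\asymp|s|^2+t,\qquad V-2|\nabla\phi_b|^2\geq\frac{\alpha t}2,\qquad (1-\eta)\frac{\sqrt{2\alpha}}3\,t^{3/2}\leq\phi-\phi_b\leq Ct^{3/2}.\]
\end{lemma}

\begin{proof}
The first claim is Taylor's formula. By \eqref{eq:eik}, $V-2|\nabla\phi_b|^2=t(\alpha+O(|s|+t))$, which gives the second.

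The $C^1$ function $f=\phi_b+(1-\eta)\frac{\sqrt{2\alpha}}3t^{3/2}$ satisfies $2|\nabla f|^2=2|\nabla\phi_b|^2+(1-\eta)^2\alpha t\leq V$ in some $U_{\delta'}$. So, in the definition of $\phi(x)$, a path staying in $U_{\delta'}$ contributes at least $f(x)$. The other paths contribute at least a positive constant. Hence $\phi\geq f$ near $p$.

For the upper bound at $(s_0,t_0)$, consider the path $\gamma(\tau)=(s(\tau),t(\tau))$, $\tau\geq0$, given by
\[\dot s=-\sqrt2\,g_0\nabla\phi_b(s),\quad s(0)=s_0,\qquad t(\tau)=(\sqrt{t_0}-\tau)_+^2.\]
We have $\frac d{d\tau}\phi_b(s)=-V(s,0)/\sqrt2\leq-c\phi_b(s)$, so $\gamma(\tau)\to p$. The squared speed of $s$ in $\partial\Omega$ is $V(s,0)$, and $\dot t^2=4t$. Thus $|\dot\gamma|^2$ and $V(\gamma)$ are both at most $V(s,0)+Ct$, and
\[\phi(s_0,t_0)\leq\frac1{\sqrt2}\int_0^\infty\big(V(s(\tau),0)+Ct(\tau)\big)\,d\tau\leq\phi_b(s_0)+Ct_0^{3/2}.\qedhere\]
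\end{proof}

\subsection{Proof of Theorem \ref{thm:main} using Proposition \ref{prop:ellip}}
Let $\|\psi\|=1$, and fix $C_0$ such that $\sqrt2|\lambda|\leq C_0h^{2/3}$. Fix $\delta$ so small that Lemma \ref{lem:geom} (with $\eta=\frac12$) and Proposition \ref{prop:ellip} (with $\theta=\frac\pi4$ and $\theta=\frac{5\pi}{12}$) apply in $U_{2\delta}$. By elliptic regularity, $v:=\chi\psi$ is smooth up to the boundary.

\medskip\noindent\emph{Step 1: cutting off.}
Apply Lemma \ref{lem:agmon} with $\Phi=\frac12\min(\phi,1)$ and $Z=\{V\leq3C_0h^{2/3}\}$. On $Z$ we have $\phi\leq CV\leq Ch^{2/3}$, so
\[\|e^{\Phi/h}\psi\|+\|e^{\Phi/h}h\nabla\psi\|\leq Ce^{Ch^{-1/3}}.\]
Since $\Phi\geq c$ outside $U_\delta$, we can fix $\varepsilon_0>0$ such that $\{\phi\leq3\varepsilon_0\}\subset U_\delta$ and, for small $h$,
\begin{equation}\label{eq:cut}
\|\psi-v\|+\|(\B-\lambda)v\|\leq e^{-2\varepsilon_0/h}.
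\end{equation}

\medskip\noindent\emph{Step 2: location of $\lambda$.}
Let $\zeta=e^{-i\pi/3}(\lambda-\lambda_p(h))$. Use Proposition \ref{prop:ellip} with $\Phi=0$ and $\theta=\frac\pi3\pm\frac\pi{12}$. As $Ch^{2/3}|s|\leq V(s,0)+C'h^{4/3}$, it gives $\nu_-\leq Ch$ thanks to \eqref{eq:cut}. Thus $\Re(e^{\pm i\pi/12}\zeta)\geq-Ch$. Moreover $\Re\zeta\leq|\lambda|-|\lambda_p(h)|\leq Rh$. These three inequalities confine $\zeta/h$ to a fixed triangle, so $|\lambda-\lambda_p(h)|\leq Ch$.

\medskip\noindent\emph{Step 3: tangential decay.}
For $K_1\geq1$, define
\[\Gamma(r):=\int_0^r\Big(1-\frac{K_1h}\rho-\frac{K_1h^{2/3}}{\sqrt\rho}\Big)_+d\rho.\]
Then $0\leq\Gamma'\leq1$. Since $\min(1,K_1h/\rho)\leq(K_1+1)h/(h+\rho)$,
\begin{equation}\label{eq:Gamma}
\Gamma(r)\geq r-(K_1+1)h\log(1+r/h)-2K_1h^{2/3}\sqrt r.
\end{equation}
Let $\Phi_1:=\Gamma(\min(\phi_b,\varepsilon_0))$. By \eqref{eq:eik} and $\phi_b\asymp V(s,0)\asymp|s|^2$,
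\[W_{\Phi_1}\geq(1-\Gamma'(\phi_b))V(s,0)\geq c\min\big(|s|^2,K_1(h+h^{2/3}|s|)\big),\]
with $c$ independent of $K_1$. Proposition \ref{prop:ellip} with $\theta=\pi/4$, Step 2 and \eqref{eq:cut} give, for $u=e^{(1+i)\Phi_1/h}v$,
\[\int W_{\Phi_1}|u|^2\leq C_1\int(h+h^{2/3}|s|)|u|^2+C_1e^{-\varepsilon_0/h}\|u\|,\]
with $C_1$ independent of $K_1$. Fix $K_1$, and then $L$, so large that $W_{\Phi_1}\geq2C_1(h+h^{2/3}|s|)$ for $|s|\geq Lh^{1/2}$. We obtain
\[\|u\|^2\leq C\|\mathbf 1_{\{|s|\leq Lh^{1/2}\}}u\|^2+C\|u\|.\]
Since $\Phi_1\leq Ch$ for $|s|\leq Lh^{1/2}$, it follows that
\begin{equation}\label{eq:tang}
\|e^{\Phi_1/h}\psi\|_{L^2(U_\delta)}\leq C.
\end{equation}

\medskip\noindent\emph{Step 4: the full weight near $p$.}
For $K_2\geq1$, define in $U_\delta$
\[w:=\phi-\phi_b,\qquad F(r):=\int_0^r\big(1-K_2(h/\rho)^{2/3}\big)_+d\rho,\qquad\Psi:=\phi_b+F(w).\]
The gradient $\nabla\Psi=F'(w)\nabla\phi+(1-F'(w))\nabla\phi_b$ is a convex combination, and $0\leq w\leq Ct^{3/2}$. By convexity of $|\cdot|^2$ and Lemma \ref{lem:geom},
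\[V-2|\nabla\Psi|^2\geq(1-F'(w))\frac{\alpha t}2\geq c\min(t,K_2h^{2/3}),\]
with $c$ independent of $K_2$. Fix $K_2$ with $cK_2\geq2C_0$. From $r-3K_2h^{2/3}r^{1/3}\leq F(r)\leq r$ we get
\begin{equation}\label{eq:Psi}
\phi-Ch^{2/3}\sqrt t\leq\Psi\leq\phi.
\end{equation}

For small $h$, the function $\Phi_2:=\Gamma(\min(\Psi,\varepsilon_0))$ thus equals $\Gamma(\varepsilon_0)$ where $\phi\geq2\varepsilon_0$. We extend it to $\overline\Omega$ by this constant. We have $|\nabla\Phi_2|\leq|\nabla\Psi|$ in $U_\delta$, and $V\geq c$ outside $U_\delta$. So Lemma \ref{lem:agmon} applies to $\Phi_2$ with $Z=U_\delta\cap\{t\leq K_2h^{2/3}\}$. On $Z$ we have $w\leq Ch$, hence $\Phi_2\leq\Phi_1+Ch$, and \eqref{eq:tang} yields $\|e^{\Phi_2/h}\psi\|\leq C$.

On $\{\phi\leq\varepsilon_0\}$ we have $\sqrt t+\sqrt\phi\leq C\ell$. Hence \eqref{eq:Gamma} and \eqref{eq:Psi} give on this set
\[\Phi_2=\Gamma(\Psi)\geq\Gamma(\phi)-Ch^{2/3}\sqrt t\geq\phi-(K_1+1)h\log(1+\phi/h)-Ch^{2/3}\ell.\]
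This bounds the contribution of $\{\phi\leq\varepsilon_0\}$ to \eqref{eq:main}, for $K$ large.

\medskip\noindent\emph{Step 5: away from $p$.}
Let $Z=\{\phi\leq\varepsilon_0\}$ and $\Phi_3=(1-K_3h^{2/3})\phi$. Then $V-2|\nabla\Phi_3|^2\geq K_3h^{2/3}V$, and $V\geq c$ outside $Z$. For $K_3$ large, Lemma \ref{lem:agmon} and Step 4 give
\[\|e^{\Phi_3/h}\psi\|\leq\sqrt2\,\|\mathbf 1_Ze^{\phi/h}\psi\|\leq e^{C_2h^{-1/3}}.\]
Outside $Z$ we have $\ell\geq c+\phi$, so $K\ell\geq C_2+K_3\phi$ for $K$ large. This bounds the contribution of $\Omega\setminus Z$ to \eqref{eq:main}.\qed

\section{Elliptic estimate in an adapted scalar product}\label{sec:G}

\subsection{The operator \texorpdfstring{$G$}{G} and its properties}
For $f\in L^2(\R_+)$, let $c_k(f):=\int_0^\infty fe_k\,dy$, $\pi_1f:=c_1(f)e_1$ and $f^\perp:=f-\pi_1f$. The projection $\pi_1$ commutes with $\A$. It is not orthogonal.

\begin{lemma}\label{lem:G}
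Let $\theta\in(0,\pi/2)$. For $N$ large enough, the bounded self-adjoint operator
\[Gf:=(\Id-\pi_1)^*(\Id-\pi_1)f+N\sum_{k=1}^Nc_k(f)\,\overline{e_k}\]
satisfies $G\geq c>0$ and, for all $f\in\mathrm{Dom}(\A)$,
\[\Re\big[e^{-i\theta}\langle(\A-a_1e^{i\pi/3})f,Gf\rangle\big]\geq c\big(\|\partial_yf^\perp\|^2+\|\sqrt y\,f^\perp\|^2\big).\]
\end{lemma}

\begin{proof}
First, $\langle f,Gf\rangle\geq\|f^\perp\|^2+|c_1(f)|^2\geq c\|f\|^2$. Next, integration by parts gives $c_k(\A f)=a_ke^{i\pi/3}c_k(f)$. Also $c_1(f^\perp)=0$, and $c_k(f^\perp)=c_k(f)$ for $k\geq2$. The quantity to be estimated therefore equals
\[\cos\theta\,\|\partial_yf^\perp\|^2+\sin\theta\,\|\sqrt yf^\perp\|^2+\cos(\tfrac\pi3-\theta)\Big(N\sum_{k=2}^N(a_k-a_1)|c_k(f^\perp)|^2-a_1\|f^\perp\|^2\Big).\]
This is at least $c_\theta\,q_N(f^\perp)-a_1\|f^\perp\|^2$, where $c_\theta>0$ is independent of $N$ and
\[q_N(f):=\|\partial_yf\|^2+\|\sqrt yf\|^2+N\sum_{k=1}^N|c_k(f)|^2.\]
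It suffices to show that $\inf_{\|f\|=1}q_N(f)\to\infty$ as $N\to\infty$. Otherwise there are normalized functions $f_N$ with $q_N(f_N)$ bounded. By the first two terms of $q_N$, a subsequence converges in $L^2(\R_+)$ to some $f$ of norm $1$. By the last term, $c_k(f)=0$ for every $k$. So $\overline f$ is orthogonal to every $e_k$, which contradicts \eqref{eq:complete}.
\end{proof}

We transport $G$, $\pi_1$ and $f\mapsto f^\perp$ to the variable $t$ by the unitary dilation $y=\alpha^{1/3}h^{-2/3}t$, and keep the same notation. The range of $G-\Id$ lies in the span of the dilates of $e_1,\overline{e_1},\dots,\overline{e_N}$. Hence, for $0\leq j\leq2$,
\begin{equation}\label{eq:Gprop}
c\leq G\leq C,\qquad\|t^j(G-\Id)\|+\|t^j\pi_1\|\leq Ch^{2j/3},\qquad\|h\partial_t\pi_1\|\leq Ch^{1/3}.
\end{equation}
On functions of $(s,t)$, these operators commute with $\nabla_s$ and with functions of $s$.

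\subsection{Proof of Proposition \ref{prop:ellip}}
Let $\omega=e^{-i\theta}$, $X=h\nabla_su$ and $Y=u\nabla\Phi$. The hypothesis $W_\Phi\geq0$ implies $|\nabla\Phi|\leq C|s|$. We have
\[h\nabla_sv=e^{-(1+i)\Phi/h}\big(X-(1+i)Y\big),\qquad h\nabla_s\big(e^{(1-i)\Phi/h}Gu\big)=e^{(1-i)\Phi/h}G\big(X+(1-i)Y\big).\]
Using \eqref{eq:coord} and integrating by parts in $s$, we find
\begin{equation}\label{eq:energy}
\Re\omega\big\langle(\B-\lambda)v,e^{(1-i)\Phi/h}Gu\big\rangle=I_1+I_2+I_3+I_4+I_5-\nu\langle u,Gu\rangle,
\end{equation}
where
\begin{align*}
I_1&=\Re\omega\big\langle(-h^2\partial_t^2+i\alpha t-\lambda_p(h))u,Gu\big\rangle,\\
I_2&=\Re\omega\langle gX,GX\rangle,\\
I_3&=\Re\big[\omega(1+i)\big(\langle gX,GY\rangle-\langle gY,GX\rangle\big)\big],\\
I_4&=\Re i\omega\big\langle(V-\alpha t-2g\nabla\Phi\cdot\nabla\Phi)u,Gu\big\rangle,\\
I_5&=h\,\Re\omega\big\langle b\cdot(X-(1+i)Y,\,h\partial_tu),Gu\big\rangle.
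\end{align*}
The scalar products are those of $L^2(\R^n\times\R_+)$. Their first arguments are supported in $U_{\delta_0}$, so the coefficients are only used there.

\begin{enumerate}[1.]
\item For each $s$, the function $u(s,\cdot)$ satisfies the boundary condition. Lemma \ref{lem:G} gives
\[I_1\geq c\big(\|h\partial_tu^\perp\|^2+\|\sqrt t\,u^\perp\|^2\big).\]
\item The positive operators $g_0$ and $G$ commute, and $|g-g_0|\leq Ct$. Hence $I_2\geq(c-C\delta_0)\|X\|^2$.
\item If $\Phi=0$, then $I_3=0$. Otherwise $\omega(1+i)=\sqrt2$. The difference $\langle gX,GY\rangle-\langle gY,GX\rangle$ is purely imaginary if $g$ is replaced by $g_0$, or $G$ by $\Id$, or both. Therefore
\[I_3=\sqrt2\,\Re\big(\langle(g-g_0)X,(G-\Id)Y\rangle-\langle(g-g_0)Y,(G-\Id)X\rangle\big),\]
and \eqref{eq:Gprop} gives $|I_3|\leq Ch^{2/3}\|X\|\|u\|$.
\item Write $V-\alpha t-2g\nabla\Phi\cdot\nabla\Phi=W_\Phi+r$, with $|r|\leq Ct(|s|+t)$. The contribution of $W_\Phi$ is $\sin\theta\,\langle W_\Phi u,Gu\rangle\geq c\int W_\Phi|u|^2$. For the remainder,
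\[|\langle ru,Gu\rangle|\leq2\int_{U_{\delta_0}}|r|\big(|u^\perp|^2+|\pi_1u|^2\big)+|\langle ru,(G-\Id)u\rangle|.\]
Applying \eqref{eq:Gprop} for each $s$, we obtain
\[I_4\geq c\int W_\Phi|u|^2-C\delta_0\|\sqrt t\,u^\perp\|^2-C\int(h^{2/3}|s|+h^{4/3})|u|^2.\]
\item By \eqref{eq:Gprop}, $|I_5|\leq Ch\big(\|X\|+\|h\partial_tu^\perp\|+\|u\|\big)\|u\|$.
\end{enumerate}
These constants are uniform for small $\delta_0$. For $\delta_0$ small enough, Young's inequality gives
\[I_1+\dots+I_5\geq c\int W_\Phi|u|^2-C\int(h+h^{2/3}|s|)|u|^2.\]
Finally $-\nu\langle u,Gu\rangle\geq(c\nu_--C\nu_+)\|u\|^2$, and the left-hand side of \eqref{eq:energy} is at most $C\|e^{\Phi/h}(\B-\lambda)v\|\|u\|$.\qed

\section{Critical points of arbitrary signature}\label{sec:crit}
In this section and the next, Assumption \ref{ass:crit} holds. The domain of $\B$ consists of the $H^2$ functions satisfying the boundary condition, and $\B$ has compact resolvent. We take $\delta$ so small that the boxes $U_{3\delta}(p)$, $p\in\cC$, are disjoint, that $\alpha$ does not vanish on them, and that $\{t<4\delta\}$ is a collar of $\partial\Omega$.

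\subsection{The two key estimates}
For $p\in\cC$ and $|s|<2\delta$, define
\begin{gather*}
(E_pu)(s):=\int_0^\infty\chi(s,t)u(s,t)e^h_{\alpha(s)}(t)\,dt,\\
T_p:=-h^2\dv_s(g_0\nabla_s)+iV(s,0)+h^{2/3}\lA(\alpha(s)),\\
W_p(s):=V(s,0)-V(p),\qquad m(s):=h^{2/3}(|s|^2+h)^{1/3},\\
M_p:=m+|\lambda-\lambda_p(h)-iW_p|.
\end{gather*}
We also set $\|Eu\|^2:=\sum_{p\in\cC}\|E_pu\|^2$, so that $\|Eu\|\leq C\|u\|$, and
\[\cN u:=|u|+h^{2/3}|\nabla u|+h^{4/3}|\nabla^2u|.\]

\begin{proposition}[Control by the first Airy mode]\label{prop:coarse}
For $h$ small, $\lambda\in\cW$ and $u\in\mathrm{Dom}(\B)$,
\[\|\cN u\|\leq Ch^{-2/3}\|(\B-\lambda)u\|+C\|Eu\|.\]
\end{proposition}

\begin{proposition}[Subelliptic estimate on the boundary]\label{prop:scalar}
Let $\delta$ be small enough, independently of $R$. For $h$ small, $\lambda\in\cW$, $p\in\cC$ and $v\in H^2(\R^n)$ supported in $\{|s|<2\delta\}$,
\[\|h\nabla v\|^2+\int M_p|v|^2\leq C\int|(T_p-\lambda)v|\,|v|+Ch\|v\|^2.\]
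\end{proposition}

We fix such a $\delta$. The two estimates are linked by the following lemma.

\begin{lemma}\label{lem:inter}
For $u\in\mathrm{Dom}(\B)$ and almost every $s$,
\[|(T_pE_pu-E_p\B u)(s)|\leq Ch^{4/3}\|\cN u(s,\cdot)\|_{L^2(0,2\delta)}.\]
\end{lemma}

\begin{proof}
Let $v=\chi u$ and $e=e^h_{\alpha(s)}$. For $j\leq2$, we have $\|t^je\|_{L^2_t}\leq Ch^{2j/3}$ and $\|\nabla_s^je\|_{L^2_t}\leq C$. By \eqref{eq:coord},
\[\chi\B u=(-h^2\partial_t^2+i\alpha(s)t)v+\big(-h^2\dv_s(g_0\nabla_s)+iV(s,0)\big)v+r,\]
where $r$ is supported in $U_{2\delta}$ and $|r|\leq C(h^{4/3}+h^{2/3}t+t^2)\cN u$. Multiply by $e$ and integrate in $t$. Since $v$ and $e$ satisfy the boundary condition, the first term gives exactly $h^{2/3}\lA(\alpha(s))E_pu$. In the second term, moving $e$ inside the $s$-derivatives costs at most $Ch^2(\|v\|_{L^2_t}+\|\nabla_sv\|_{L^2_t})$. This error and $\int re\,dt$ satisfy the stated bound.
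\end{proof}

Apply Proposition \ref{prop:scalar} to $E_pu$, and use Lemma \ref{lem:inter} and Proposition \ref{prop:coarse}. We get
\begin{equation}\label{eq:comb}
\sum_{p\in\cC}\Big(\|h\nabla E_pu\|^2+\int M_p|E_pu|^2\Big)\leq Ch^{-1}\|(\B-\lambda)u\|^2+Ch\|Eu\|^2.
\end{equation}
Moreover, since $m\geq(h|s|)^{2/3}$ and $|W_p|\leq C|s|^2$, for every $A>0$ there is $L>0$ such that
\begin{equation}\label{eq:M}
M_p(s)\leq Ah\quad\Longrightarrow\quad|s|\leq Lh^{1/2}\ \text{ and }\ |\lambda-\lambda_p(h)|\leq Lh.
\end{equation}

\subsection{Proof of Theorem \ref{thm:crit}}
\emph{Step 1: the cluster.}
By Proposition \ref{prop:coarse}, $\|E\psi\|\neq0$. So \eqref{eq:comb} and \eqref{eq:M} provide a cluster $\cS$ with $|\lambda-\lambda_\cS(h)|\leq Ch$. For $p\in\cC\setminus\cS$, we then have $|\lambda-\lambda_p(h)|\geq ch^{2/3}$.

\medskip\noindent\emph{Step 2: the weights.}
Choose $q\in C^\infty(\partial\Omega)$, positive outside $\cS$, such that $q=|s|^2$ on $U_{2\delta}(p)\cap\partial\Omega$ if $p\in\cS$, and $q=1$ there if $p\in\cC\setminus\cS$. Extend $q$ to the collar independently of $t$. Choose $\tilde t\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to $t$ for $t\leq2\delta$. Set
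\[\Theta_1:=h^{-2/3}\chi_0\Big(\frac t{2\delta}\Big)(q+h)^{2/3},\qquad\Theta_2:=(1+h^{-4/3}\tilde t^{\,2})^{1/2}.\]
Then
\begin{equation}\label{eq:lower}
\Theta_1+\Theta_2\geq ch^{-2/3}\big(\dist(x,\cS)^{4/3}+\dist(x,\partial\Omega)\big).
\end{equation}
Let $\Theta$ be $\Theta_1$ or $\Theta_1+\Theta_2$. Its normal derivative vanishes on $\partial\Omega$, and $h^{2/3}|\nabla\Theta|+h^{4/3}|\nabla^2\Theta|\leq C$. For $\varepsilon\in(0,1)$, the function $u=e^{\varepsilon\Theta}\psi$ thus belongs to $\mathrm{Dom}(\B)$ and satisfies
\[e^{\varepsilon\Theta}\cN\psi\leq C\cN u,\qquad|(\B-\lambda)u|\leq C\varepsilon h^{2/3}\cN u.\]
For small $\varepsilon$, Proposition \ref{prop:coarse} gives
\begin{equation}\label{eq:wcoarse}
\|e^{\varepsilon\Theta}\cN\psi\|\leq C\|E(e^{\varepsilon\Theta}\psi)\|.
\end{equation}

\medskip\noindent\emph{Step 3: tangential decay.}
In each box $U_{2\delta}(p)$, the weight $\Theta_1$ depends only on $s$, and
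\[h|\nabla\Theta_1|\leq C\sqrt m,\qquad h^2|\nabla^2\Theta_1|\leq Ch\leq Cm.\]
Let $v_p:=E_p(e^{\varepsilon\Theta_1}\psi)=e^{\varepsilon\Theta_1}E_p\psi$. We apply Lemma \ref{lem:inter} to $\psi$ and commute $T_p$ with $e^{\varepsilon\Theta_1}$:
\[|(T_p-\lambda)v_p|\leq Ch^{4/3}\|e^{\varepsilon\Theta_1}\cN\psi(s,\cdot)\|_{L^2(0,2\delta)}+C\varepsilon\big(\sqrt m\,|h\nabla v_p|+m|v_p|\big).\]
Insert this in Proposition \ref{prop:scalar}. The last terms are absorbed for small $\varepsilon$, and \eqref{eq:wcoarse} yields
\[\sum_p\int M_p|v_p|^2\leq C_3h\sum_p\|v_p\|^2.\]
By \eqref{eq:M} with $A=2C_3$ and Step 1,
\[\sum_{p\in\cC}\|v_p\|^2\leq2\sum_{p\in\cS}\int_{|s|\leq Lh^{1/2}}|v_p|^2\leq C\|\psi\|^2,\]
because $\Theta_1$ is bounded on the region of integration. By \eqref{eq:wcoarse}, $\|e^{\varepsilon\Theta_1}\psi\|\leq C\|\psi\|$.

\medskip\noindent\emph{Step 4: normal decay.}
The functions $e^{\varepsilon\Theta_2}e^h_{\alpha(s)}$ are uniformly bounded in $L^2(0,2\delta)$. By the Cauchy-Schwarz inequality in $t$, $\|E(e^{\varepsilon(\Theta_1+\Theta_2)}\psi)\|\leq C\|e^{\varepsilon\Theta_1}\psi\|$. We conclude by Step 3, \eqref{eq:wcoarse} and \eqref{eq:lower}.\qed

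\subsection{Proof of Theorem \ref{thm:shape} and Corollary \ref{cor:margin}}
Fix a cluster $\cS$, and define $\cE:L^2(\Omega)\to L^2(\R^n)^\cS$ by
\[(\cE u)_p(\sigma):=h^{n/4}(E_pu)(h^{1/2}\sigma).\]
The maps $\cE$ and $J_h$ are uniformly bounded. On the component $p$, the operator $\cE J_h$ is the multiplication by $\int\chi^2e^h_{\alpha(s)}e^h_{\alpha(p)}\,dt$, taken at $s=h^{1/2}\sigma$. Hence $\cE J_h\to\Id$ strongly.

\begin{lemma}\label{lem:compact}
Consider sequences $h\to0$ and $z_h\to z$, and let $\lambda=\lambda_\cS(h)+hz_h$. Suppose that $u_h\in\mathrm{Dom}(\B)$ and $F_h:=h^{-1}(\B-\lambda)u_h$ are bounded in $L^2(\Omega)$. Then there are $F\in L^2(\R^n)^\cS$ and $f\in\mathrm{Dom}(H_\cS)$ such that, along a subsequence,
\[\cE F_h\rightharpoonup F,\qquad(H_\cS-z)f=F,\qquad\|u_h-J_hf\|\to0.\]
\end{lemma}

\begin{proof}
We have $\lambda\in\cW$ for a suitable $R$. By Proposition \ref{prop:coarse}, $\|\cN u_h\|$ is bounded. The right-hand side of \eqref{eq:comb} is $O(h)$. So $E_pu_h\to0$ for $p\notin\cS$, by \eqref{eq:M}. Moreover $\nabla\cE u_h$ and $(1+|\sigma|^2)^{1/6}\cE u_h$ are bounded in $L^2$. Along a subsequence, we thus have $\cE u_h\to f$ strongly and $\cE F_h\rightharpoonup F$ weakly.

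In the variable $\sigma$, the operator $h^{-1}(T_p-\lambda)$ reads
\[-\dv_\sigma\big(g_0(h^{1/2}\sigma)\nabla_\sigma\big)+ih^{-1}W_p(h^{1/2}\sigma)+O(h^{1/6}|\sigma|)-z_h.\]
Passing to the limit in Lemma \ref{lem:inter} gives $(H_\cS-z)f=F$ in the sense of distributions. By Lemma \ref{lem:H}, $f\in\mathrm{Dom}(H_\cS)$.

Let $f_0\in C_c^\infty(\R^n)^\cS$. From \eqref{eq:coord} and $V-V(p)-\alpha(p)t=O(|s|^2+t^2)$, we get $\|(\B-\lambda)J_hf_0\|=O(h)$. Proposition \ref{prop:coarse}, applied to $u_h-J_hf_0$, gives $\limsup\|u_h-J_hf_0\|\leq C\|f-f_0\|$. It remains to let $f_0\to f$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Let $\mathcal K\subset\C\setminus\sigma(H_\cS)$ be compact. We claim that, for small $h$, the following resolvent exists for all $z\in\mathcal K$, and that
\begin{equation}\label{eq:res}
\sup_{z\in\mathcal K}\big\|h(\B-\lambda_\cS(h)-hz)^{-1}-J_h(H_\cS-z)^{-1}\cE\big\|\longrightarrow0.
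\end{equation}
First, $h\|u\|\leq C\|(\B-\lambda_\cS(h)-hz)u\|$ for $z\in\mathcal K$ and small $h$. Otherwise Lemma \ref{lem:compact} would apply with $\|u_h\|=1$, $F=0$ and $z\in\mathcal K$, giving $f=0$ and $u_h\to0$. Since the spectrum of $\B$ consists of eigenvalues, the resolvent exists and is $O(h^{-1})$.

Now let $z_h\to z$ in $\mathcal K$ and $\|F_h\|=1$, and apply the lemma to $u_h=h(\B-\lambda_\cS(h)-hz_h)^{-1}F_h$. As $H_\cS$ has compact resolvent, $(H_\cS-z_h)^{-1}\cE F_h\to f$ strongly along the subsequence. Hence $u_h-J_h(H_\cS-z_h)^{-1}\cE F_h\to0$ along it. The sequences being arbitrary, \eqref{eq:res} follows.

Integrate \eqref{eq:res} over the circle $|z-z_0|=r$. The corresponding Riesz projectors $\Pi_h$ of $\B$ and $\Pi$ of $H_\cS$ satisfy
\[\|\Pi_h-J_h\Pi\cE\|\to0,\]
and $\Ran\Pi=\ker(H_\cS-z_0)$ by Lemma \ref{lem:H}. This proves (ii). It also shows that $\Pi\cE$ is injective on $\Ran\Pi_h$ for small $h$, so $\rank\Pi_h\leq\rank\Pi$. Conversely, $\cE\Pi_hJ_h\to\Id$ on the finite-dimensional space $\Ran\Pi$, so $\rank\Pi_h\geq\rank\Pi$. Since $r$ can be decreased at will, (i) follows.

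For (iii), let $\varrho=\|(\B-\tilde\lambda)\tilde\psi\|$. Integrating over the boundary of the disk in (i), we find
\[\tilde\psi-\Pi_h\tilde\psi=\frac1{2\pi i}\oint(\zeta-\tilde\lambda)^{-1}(\B-\zeta)^{-1}(\B-\tilde\lambda)\tilde\psi\,d\zeta,\]
so $\|\tilde\psi-\Pi_h\tilde\psi\|\leq C\varrho/h$. Here $\Ran\Pi_h=\ker(\B-\lambda(h))$, whence
\[(\lambda(h)-\tilde\lambda)\tilde\psi=\Pi_h(\B-\tilde\lambda)\tilde\psi+(\lambda(h)-\tilde\lambda)(\tilde\psi-\Pi_h\tilde\psi).\]
The right-hand side is $O(\varrho)$, because $|\lambda(h)-\tilde\lambda|\leq2rh$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:margin}]
We have $\min\Re\sigma(H_p)=\sum_j\sqrt{|\kappa_j(p)|/2}$, so the upper bound follows from Theorem \ref{thm:shape} (i). Take $R$ larger than these numbers. By Theorem \ref{thm:crit} and the existence of the resolvent in \eqref{eq:res}, every eigenvalue in $\cW$ is at distance $o(h)$ from $\lambda_\cS(h)+h\sigma(H_\cS)$ for some $\cS$. Since $\B$ is accretive, this gives the lower bound.
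\end{proof}

\section{Proof of the two key estimates}\label{sec:two}

\subsection{Proof of Proposition \ref{prop:coarse}}
Fix $\gamma\in(a_1/2,a_2/2)$. There is $\eta>0$ such that every $x\in\overline\Omega$ with $\dist(V(x),I)\leq\eta$ satisfies $|\nabla V(x)|\geq\eta$ and, if $x\in\partial\Omega$, one of the following conditions:
\begin{enumerate}[(a)]
\item $|\nabla(V|_{\partial\Omega})(x)|\geq\eta$, or $\frac12a_1|\alpha(x)|^{2/3}\geq\Lambda+2\eta$;
\item $x\in U_{\delta/2}(p)$ for some $p\in\cC$, and $\gamma|\alpha(x)|^{2/3}\geq\Lambda+2\eta$.
\end{enumerate}
This follows from compactness. Indeed, as $\eta\to0$, such boundary points violating (a) can only accumulate on $\cC$, near which (b) holds.

Choose smooth real functions $\chi_k$, $k\geq1$, with $\sum\chi_k^2=1$ on $\overline\Omega$, with supports of diameter $O(h^{1/2})$, with $|\nabla^j\chi_k|\leq Ch^{-j/2}$ for $j\leq2$, and such that each ball of radius $h^{1/2}$ meets a bounded number of supports. Taking products of functions of $s$ and of $t$ in the collar, we can also ensure that $\partial_t\chi_k=0$ on $\partial\Omega$.

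Pick $x_k\in\supp\chi_k$, on $\partial\Omega$ whenever possible. Let $\mathscr L_k$ be $-h^2$ times the flat Laplacian, plus $i$ times the first-order Taylor polynomial of $V$ at $x_k$. Here we use the coordinates $(s,t)$ centered at $x_k$ if $x_k\in\partial\Omega$, and Cartesian coordinates otherwise. On $\supp\chi_k$,
\[|[\B,\chi_k]u|\leq Ch^{5/6}\cN u,\qquad|(\B-\mathscr L_k)\chi_ku|\leq Ch\,\cN u.\]
Therefore
\begin{equation}\label{eq:freeze}
\sum_k\|(\mathscr L_k-\lambda)\chi_ku\|^2\leq C\|(\B-\lambda)u\|^2+Ch^{5/3}\|\cN u\|^2.
\end{equation}

We distinguish three kinds of indices.
\begin{enumerate}[1.]
\item If $\dist(V(x_k),I)>\eta$, then $\|\chi_ku\|\leq C\|(V-\Im\lambda)\chi_ku\|$.
\item Otherwise, if $x_k\in\Omega$ or if (a) holds, Lemma \ref{lem:linear} (i) gives $\|\chi_ku\|\leq Ch^{-2/3}\|(\mathscr L_k-\lambda)\chi_ku\|$.
\item In the remaining case (b) holds. Lemma \ref{lem:linear} (ii) gives the same bound, with the additional term $C\|\int\chi_ku\,e^h_{\alpha(x_k)}dt\|$. For each boundary point $s$, the function
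\[t\mapsto\chi_k(s,t)e^h_{\alpha(x_k)}(t)-\chi_k(s,0)\chi(s,t)e^h_{\alpha(s)}(t)\]
is supported in $[0,2\delta]$, and its $L^2$ norm is $O(h^{-1/2}h^{2/3}+h^{1/2})=O(h^{1/6})$. It vanishes unless $s$ is within $O(h^{1/2})$ of $x_k$. Hence the squares of the additional terms add up to at most $C\|Eu\|^2+Ch^{1/3}\|u\|^2$.
\end{enumerate}
Summing over $k$ and using \eqref{eq:freeze}, we obtain
\[\|u\|\leq Ch^{-2/3}\|(\B-\lambda)u\|+C\|Eu\|+Ch^{1/6}\|\cN u\|+C\|(V-\Im\lambda)u\|.\]
We insert this in the right-hand side of Lemma \ref{lem:reg}. The last two terms are absorbed for small $h$.\qed

\subsection{Proof of Proposition \ref{prop:scalar}}
In this proof, the constants are independent of $R$ and of small $\delta$. Write $W=W_p$, $\zeta=\lambda-\lambda_p(h)$ and $\rho=(|s|^2+h)^{1/2}$. Then $\Re\zeta\leq Rh$, and $|\nabla W|\asymp|s|$ by non-degeneracy. Since $m=(h\rho)^{2/3}$,
\begin{equation}\label{eq:m}
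h\leq m\leq\rho^2,\qquad\frac{h\rho}m=\sqrt m,\qquad\frac{m^2}{\rho^2}\leq h,\qquad|\nabla m|\leq\frac m\rho.
\end{equation}
Set
\[f:=\big(-h^2\dv(g_0\nabla)+iW-\zeta\big)v,\qquad\mathcal R:=\int|f||v|+(1+R)h\|v\|^2.\]
The real part of $\langle f,v\rangle$ gives
\begin{equation}\label{eq:s1}
\|h\nabla v\|^2+|\Re\zeta|\,\|v\|^2\leq C\mathcal R.
\end{equation}

Let $w:=(W-\Im\zeta)/m$. By \eqref{eq:m},
\[\nabla\arctan w=\frac{\nabla W}{m(1+w^2)}+O(\rho^{-1}),\qquad h|\nabla\arctan w|\leq C\sqrt m.\]
The imaginary part of $\langle f,(\arctan w)v\rangle$ thus gives
\begin{equation}\label{eq:s2}
\int m\,w\arctan w\,|v|^2\leq C\mathcal R+C\|h\nabla v\|\|\sqrt m\,v\|.
\end{equation}

To control the region where $w$ is small, consider the vector field $\Xi:=m^2\rho^{-2}(\arctan w)\nabla W$. Using \eqref{eq:m} and $|\nabla W|^2\geq c(\rho^2-h)$, we find
\[|\Xi|\leq Ch\sqrt m,\qquad\dv\Xi=\frac{m|\nabla W|^2}{\rho^2(1+w^2)}+O\Big(\frac{m^2}{\rho^2}\Big)\geq\frac{cm}{1+w^2}-Ch.\]
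As $\int(\dv\Xi)|v|^2\leq2\int|\Xi||v||\nabla v|$, it follows that
\begin{equation}\label{eq:s3}
\int\frac m{1+w^2}|v|^2\leq C\mathcal R+C\|h\nabla v\|\|\sqrt m\,v\|.
\end{equation}

Now $w\arctan w+(1+w^2)^{-1}\geq c(1+|w|)$ and $M_p\leq m(1+|w|)+|\Re\zeta|$. We add \eqref{eq:s2} and \eqref{eq:s3}, and use Young's inequality and \eqref{eq:s1}, to get
\[\|h\nabla v\|^2+\int M_p|v|^2\leq C\mathcal R.\]
Finally $|f-(T_p-\lambda)v|\leq Ch^{2/3}|s||v|\leq C\delta^{1/3}m|v|$, and this error is absorbed for small $\delta$.\qed

\section{Sharpness of Theorem \ref{thm:main}}\label{sec:sharp}
Let $\Omega$ be bounded, let Assumption \ref{ass:min} hold, and write $\alpha=\alpha(p)$. For $R$ large, the eigenfunctions considered in Theorem \ref{thm:main} exist, by Theorem \ref{thm:shape}. The next result shows that neither correcting factor in \eqref{eq:main} can be dropped, however large the constant in the other. In particular, $h^{-1/3}$ cannot be replaced by $o(h^{-1/3})$.

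\begin{proposition}
Let $\psi_h$ be normalized eigenfunctions as in Theorem \ref{thm:main}, and let $K_*:=a_1\alpha^{-1/3}\cos\frac\pi{12}$. Let $N,K\geq0$. If $N\leq n/4$ or $K<K_*$, then
\[\big\|(1+\phi/h)^{-N}e^{\phi/h-Kh^{-1/3}\ell}\,\psi_h\big\|\longrightarrow\infty\quad\text{as }h\to0.\]
\end{proposition}

\begin{proof}
Suppose that these norms stay bounded along a sequence. The eigenvalues are $\lambda_p(h)+O(h)$. After extraction, Lemma \ref{lem:compact} gives $\|\psi_h-J_hf\|\to0$ for an eigenfunction $f$ of $H_p$. Set $s=h^{1/2}\sigma$ and $t=h^{2/3}y$. By Lemma \ref{lem:H}, a subsequence of $h^{n/4+1/3}\psi_h$ converges for almost every $(\sigma,y)$ to
\[\psi_0:=P(\sigma)\exp\Big(-\frac{e^{i\pi/4}}2\sum_j\sqrt{\kappa_j}\,\sigma_j^2\Big)\Ai(e^{i\pi/6}\alpha^{1/3}y-a_1),\]
where $P$ is a non-zero polynomial. Let
\[\phi_0:=\frac1{2\sqrt2}\sum_j\sqrt{\kappa_j}\,\sigma_j^2+\frac{\sqrt{2\alpha}}3y^{3/2}.\]
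Recall that $\Ai(z)\sim(2\sqrt\pi)^{-1}z^{-1/4}e^{-\frac23z^{3/2}}$ for large $z$ with $|\arg z|\leq\pi/2$, and that $\frac23(z-a_1)^{3/2}=\frac23z^{3/2}-a_1z^{1/2}+o(1)$. Thus, for $y\geq y_0$ with $y_0$ large,
\[e^{\phi_0}|\psi_0|\geq c\,|P(\sigma)|\,y^{-1/4}e^{K_*\sqrt{\alpha y}}.\]
At fixed $(\sigma,y)$, Lemma \ref{lem:geom} and \eqref{eq:eik} give $\phi_0\leq\liminf\phi/h\leq\limsup\phi/h\leq C\phi_0$. Also $h^{-1/3}\ell\to\sqrt{\alpha y}$. Fatou's lemma then implies
\[\int_{y_0}^\infty\int_{\R^n}(1+\phi_0)^{-2N}|P(\sigma)|^2\,y^{-1/2}e^{2(K_*-K)\sqrt{\alpha y}}\,d\sigma\,dy<\infty.\]
But the integral in $\sigma$ diverges if $4N\leq n$, and the integral in $y$ diverges if $K<K_*$.
\end{proof}

\appendix
\section{Elliptic regularity and model operators}\label{app}
The following facts are standard; compare \cite{Henry,AGH,ABM}. We prove them in the form used above.

\begin{lemma}\label{lem:reg}
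Let $\Omega$ be bounded, $h\leq1$ and $|\Re\lambda|\leq C_0h^{2/3}$. For $u\in\mathrm{Dom}(\B)$,
\[\|\cN u\|+h^{-2/3}\|(V-\Im\lambda)u\|\leq C\big(h^{-2/3}\|(\B-\lambda)u\|+\|u\|\big).\]
\end{lemma}

\begin{proof}
Let $W=V-\Im\lambda$ and $f=(-h^2\Delta+iW)u$. Integrating by parts, we get $\|h\nabla u\|^2\leq\|f\|\|u\|$ and
\[\|h^2\Delta u\|^2+\|Wu\|^2\leq\|f\|^2+2h^2\|\nabla V\|_\infty\|\nabla u\|\|u\|\leq C\big(\|f\|^2+h^{4/3}\|u\|^2\big).\]
We conclude with $\|u\|_{H^2}\leq C(\|\Delta u\|+\|u\|)$ and $\|f\|\leq\|(\B-\lambda)u\|+C_0h^{2/3}\|u\|$.
\end{proof}

\begin{lemma}\label{lem:linear}
Fix $\Lambda,\eta>0$ and $\gamma\in(a_1/2,a_2/2)$. Consider $\mathscr L=-h^2\Delta+i(v_0+\beta'\cdot s+\beta t)$, with real $v_0,\beta',\beta$, either on $\R^d$ or on $\{t>0\}$ with the boundary condition. Let $\Re\lambda\leq(\Lambda+\eta)h^{2/3}$, and let $u\in H^2$ have bounded support and satisfy the boundary condition. The following holds with $C=C(\Lambda,\eta,\gamma)$.
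\begin{enumerate}[\rm(i)]
\item We have $\|u\|\leq Ch^{-2/3}\|(\mathscr L-\lambda)u\|$ on $\R^d$ if $|(\beta',\beta)|\geq\eta$, and on the half-space if $|\beta'|\geq\eta$ or $\frac12a_1|\beta|^{2/3}\geq\Lambda+2\eta$.
\item On the half-space, if $\gamma|\beta|^{2/3}\geq\Lambda+2\eta$, then
\[\|u\|\leq Ch^{-2/3}\|(\mathscr L-\lambda)u\|+C\Big\|\int_0^\infty u\,e^h_\beta\,dt\Big\|_{L^2(\R^n)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
After a dilation and a shift of $\Im\lambda$, we may assume that $h=1$ and $v_0=0$. Whenever the semigroup decays at a rate larger than $\Re\lambda$, we have
\begin{equation}\label{eq:laplace}
u=\int_0^\infty e^{\tau\lambda}e^{-\tau\mathscr L}(\mathscr L-\lambda)u\,d\tau.
\end{equation}
On a whole Euclidean space, the Fourier transform gives, for any real vector $\xi_0$,
\begin{equation}\label{eq:cubic}
\|e^{-\tau(-\Delta+i\xi_0\cdot x)}\|=\sup_\xi\exp\Big(-\int_0^\tau|\xi+r\xi_0|^2dr\Big)=e^{-|\xi_0|^2\tau^3/12}.
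\end{equation}
This proves (i) on the whole space, in any dimension.

Next we recall why (cf.\ \cite[\S2]{AGH})
\begin{equation}\label{eq:GP}
\|e^{-\tau\A}(\Id-\pi_1)\|\leq Ce^{-\gamma\tau},\qquad\text{and hence}\qquad\|e^{-\tau\A}\|\leq Ce^{-a_1\tau/2}.
\end{equation}
By the Gearhart-Pr\"uss theorem \cite[Theorem V.1.11]{EN}, it suffices that the resolvent of $\A$ on $\Ran(\Id-\pi_1)$ be bounded on $\{\Re z\leq\gamma\}$. It is holomorphic there, and the numerical range handles $\Re z\leq-1$ and $\Im z\leq-1$. There remains the case where $\Re z$ is bounded and $\Im z\to+\infty$. The computation of Lemma \ref{lem:reg} gives
\[\|f'\|+\|(y-\Im z)f\|\leq C\big(\|(\A-z)f\|+\|f\|\big).\]
Let $\tilde\chi(y)=\chi_0(4y/\Im z)$. We bound $\tilde\chi f$ by this inequality, and $(1-\tilde\chi)f$ by the estimate on the whole line. This yields $\|f\|\leq C\|(\A-z)f\|+C(\Im z)^{-1}\|f\|$, and \eqref{eq:GP} follows.

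On the half-space, $e^{-\tau\mathscr L}$ is the tensor product of the contraction semigroups of $-\Delta_s+i\beta'\cdot s$ and $-\partial_t^2+i\beta t$. For $\beta\neq0$, the latter operator is unitarily equivalent to $|\beta|^{2/3}\A$ or to its complex conjugate. So (i) follows from \eqref{eq:laplace}, together with \eqref{eq:cubic} or the second bound in \eqref{eq:GP}. For (ii), the projection $u\mapsto(\int u\,e^h_\beta\,dt)\,e^h_\beta$ commutes with $\mathscr L$ and has norm $\|\pi_1\|$. We apply \eqref{eq:laplace} on its kernel and use the first bound in \eqref{eq:GP}.
\end{proof}

\begin{lemma}\label{lem:H}
On the domain $\{f\in L^2:H_pf\in L^2\}$, the operator $H_p$ is maximal accretive with compact resolvent. Its eigenvalues are those listed in \S\ref{sec:models}, and they have no Jordan blocks. Each eigenfunction is a polynomial times $\exp(-\frac12\sum_j\sqrt{i\kappa_j}\,\sigma_j^2)$.
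\end{lemma}

\begin{proof}
Let $f$ be in the domain, so that $f\in H^2_{\rm loc}$, and let $\tilde\chi=\chi_0(|\sigma|/k)$. The identity $\Re\langle H_pf,\tilde\chi^2f\rangle=\|\nabla(\tilde\chi f)\|^2-\|f\nabla\tilde\chi\|^2$ shows that $\nabla f\in L^2$. Hence $\tilde\chi f\to f$ in the graph norm as $k\to\infty$, and $C_c^\infty$ is a core. The adjoint is therefore the same operator with $-\kappa_j$ in place of $\kappa_j$. Both are accretive, so $H_p$ is maximal accretive.

The proof of Proposition \ref{prop:scalar}, with $h=1$, $g_0=\Id$, $W=\sum\kappa_j\sigma_j^2$ and $\zeta=0$, is valid on all of $\R^n$. It gives
\[\|\nabla f\|^2+\|(1+|\sigma|^2)^{1/6}f\|^2\leq C\big(\|H_pf\|^2+\|f\|^2\big),\]
so the resolvent is compact. The products of Hermite functions of the variables $(i\kappa_j)^{1/4}\sigma_j$ are eigenfunctions with the stated eigenvalues. They span the polynomial multiples of the Gaussian, which are dense in $L^2$. Hence the range of each Riesz projector is spanned by finitely many of them.
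\end{proof}

\end{document}
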